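\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{f}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} #2\par\smallskip}

\begin{document}

\title[Tame semigroups and Banach spaces]
{Banach representations of tame semigroups and the generalized Ellis theorem: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner and Megrelishvili proved that every tame (HNS) semigroup embeds admissibly into the enveloping semigroup $\E(V)$ of a Rosenthal (Asplund) Banach space $V$. They deduced that a tame compact right topological group is a topological group. We give short and mutually independent proofs of both theorems, with no metrizability assumption. The embedding is obtained by extension by continuity on a single interpolation space. The theorem on groups is reduced to an elementary lemma about open sets. We also reprove the characterizations of separable Asplund and Rosenthal spaces in terms of $\E(V)$, and the equicontinuity of minimal distal systems which have a faithful $E$-compatible affine compactification.
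\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note concerns the representation theory of compact right topological semigroups developed by Glasner and Megrelishvili in \cite{GM12,GM13}.

Recall that the enveloping semigroup $\E(V)$ of a Banach space $V$ is the weak$^*$ operator closure of the adjoints of the contractions of $V$. The representation theorem \cite[Theorem 8.5]{GM13} says that every tame, HNS or semitopological compact semigroup embeds admissibly into $\E(V)$, with $V$ Rosenthal, Asplund or reflexive, respectively. The reflexive case goes back to Shtern \cite{Sh} and Megrelishvili \cite{Me01}. The proof in \cite{GM13} combines the representation theorem for tame systems from \cite{GM12}, Haydon's theorem on convex hulls in duals of Rosenthal spaces \cite{Hay}, the theory of $E$-compatible representations, and the stability of the three classes of spaces under $l_2$-sums.

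In Section \ref{s:rep} we prove the full theorem (Theorem \ref{t:rep}) without these four ingredients. We keep the construction of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, but apply it only once, and then extend the action of the topological center by continuity. Beyond textbook functional analysis we quote only Rosenthal's subsequence theorem. The saving here comes from the arrangement of the proof, not from new Banach space theory. The lemmas of Section \ref{s:fam} and the ideas of their proofs are classical \cite{Ro,Hay,BFT,Tal}. So are the arguments which identify the class of the interpolation space \cite{DFJP,He,St,Na}. All of them are proved below.

The principal application in \cite{GM13} is the generalized Ellis theorem \cite[Theorem 8.7]{GM13}: tame compact right topological groups are topological. It is derived there from the representation theorem and Glasner's theorem on distal affine flows \cite{Gl}. The recent account \cite[Theorem 11.38]{Me26} also goes through distal affine flows. A more general theorem, on Ellis groups of tame flows, rests on the structure theory of tame minimal systems \cite{CGK,BZ}.

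The work closest to ours on this point is that of Moors \cite{Mo}. He gave a self-contained proof based on a theorem about separate and joint continuity, and showed that feeble continuity of the multiplication is enough (see also \cite{Re}). In Section \ref{s:gr} no intermediate continuity property is needed. Lemma \ref{l:key}, whose proof takes a few lines, turns one failure of joint continuity into an independent sequence, and Theorem \ref{t:ellis} follows at once. The use of independence to exclude tameness is familiar from Huang \cite{Hu} and Kerr and Li \cite{KL}.

Two further results of \cite{GM13} come out of the same lemmas. Theorem \ref{t:aff} yields the equicontinuity of minimal distal systems with a faithful $E$-compatible compactification, without quoting \cite{Gl}. Finally, in Section \ref{s:E} we obtain the characterizations of separable Asplund and Rosenthal spaces by placing $\E(V)$ between the bidual ball and its countable power.

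\section{Preliminaries}

Compact spaces are Hausdorff and Banach spaces are real. The closed unit ball of $V$ is $B_V$, and dual balls carry the weak$^*$ topology. For compact $X$ we identify $C(X)^*$ with the space of signed Radon measures.

\subsection{Semigroups and fragmentability}

As in \cite{GM13}, semigroups have a neutral element $e$. A semigroup $P$ with a topology is \emph{right topological} if all the maps $x\mapsto xa$ are continuous. Its \emph{topological center} $\Lambda(P)$ is the submonoid of those $a$ for which $\lambda_a:x\mapsto ax$ is continuous. We call $P$ \emph{admissible} if $\Lambda(P)$ is dense, and \emph{semitopological} if $\Lambda(P)=P$.

A family of maps from a space $X$ to a uniform space is \emph{fragmented} if, for each entourage $\eps$, every nonempty $A\subset X$ has a nonempty relatively open subset whose image under each member of the family is $\eps$-small. For a one-element family we speak of a \emph{fragmented map}.

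\begin{defin}
A compact admissible right topological semigroup $P$ is \emph{tame} if each $\lambda_a$ is fragmented. It is an \emph{HNS-semigroup} if the family $\{\lambda_a\}_{a\in P}$ is fragmented.
\end{defin}

Both HNS-semigroups and compact semitopological semigroups are evidently tame.

\subsection{Banach spaces}

A Banach space is \emph{Rosenthal} if it has no subspace isomorphic to $l_1$, and \emph{Asplund} if its separable subspaces have separable duals. Let $\Theta(V)$ be the semigroup of linear operators on $V$ of norm at most $1$. Give $\Theta(V^*)$ the compact topology generated by the functions $p\mapsto\langle v,p\psi\rangle$, where $v\in V$ and $\psi\in V^*$. Then
\[
\E(V):=\overline{\{T^*:T\in\Theta(V)\}}\subset\Theta(V^*)
\]
is a compact right topological semigroup, and each $T^*$ lies in its topological center. A \emph{$\Lambda(P)$-admissible embedding} of $P$ into $\E(V)$ is a continuous injective homomorphism which maps $\Lambda(P)$ into $\Lambda(\E(V))$.

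Given real functions $f_1,f_2,\dots$ on a set and numbers $c<d$, the \emph{cells of level $m$} are the $2^m$ sets $C_1\cap\dots\cap C_m$, where each $C_k$ is $\{f_k<c\}$ or $\{f_k>d\}$. The sequence is \emph{independent} if, for some $c<d$, all cells are nonempty.

\begin{f}[Rosenthal \cite{Ro}]\label{f:Ro}
A uniformly bounded sequence of real functions on a set has a subsequence which is pointwise convergent or independent.
\end{f}

We record a standard observation on irreducible maps.

\begin{lem}\label{l:irr}
Let $\pi:X\to Y$ be a continuous surjection of nonempty compact spaces. There is a nonempty closed $Z\subset X$ such that $\pi(O)$ has nonempty interior in $Y$ for every nonempty relatively open $O\subset Z$.
\end{lem}

\begin{proof}
By compactness and Zorn's lemma there is a minimal closed $Z$ with $\pi(Z)=Y$. Then $\pi(O)$ contains the nonempty open set $Y\setminus\pi(Z\setminus O)$.
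\end{proof}

\section{Rosenthal families}\label{s:fam}

In this section $X$ is compact and $F$ is a bounded subset of $C(X)$.

\begin{defin}\
\begin{enumerate}
\item \cite{GM12} $F$ is a \emph{Rosenthal family} if all functions in its pointwise closure in $\R^X$ are fragmented.
\item $F$ \emph{splits} a nonempty set $A\subset X$ if there are $c<d$ with the following property. For any nonempty relatively open $O_1,\dots,O_m\subset A$, some $f\in F$ takes on every $O_j$ both a value below $c$ and a value above $d$.
\end{enumerate}
\end{defin}

\begin{lem}\label{l:split}\
\begin{enumerate}
\item If $F$ splits some set, then $F$ contains an independent sequence.
\item A Rosenthal family contains no independent sequence, and so splits no set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F$ split $A$. Having chosen $f_1,\dots,f_m$ so that all cells of level $m$ meet $A$, apply the definition to the traces of these cells on $A$ to get $f_{m+1}$.

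(2) Let $(f_k)$ be an independent sequence in $F$. On the compact set where no $f_k$ takes a value in $(c,d)$, define a continuous map $\pi$ to $\{0,1\}^{\N}$ by recording $0$ when $f_k\le c$ and $1$ when $f_k\ge d$. It is onto by independence and compactness. Take $Z$ from Lemma \ref{l:irr}. For each nonempty relatively open $O\subset Z$, the set $\pi(O)$ contains a sequence which is eventually $0$ and one which is eventually $1$. So any pointwise cluster point of $(f_k)$ oscillates by at least $d-c$ on every such $O$, and is not fragmented.
\end{proof}

\begin{lem}\label{l:meas}
Let $F$ be a Rosenthal family and $\mu$ a Radon probability measure on $X$. If $(f_i)$ and $(g_i)$ are nets in $F$ and $f_i-g_i\to0$ pointwise, then $\int|f_i-g_i|\,d\mu\to0$. In particular, a net in $F$ which converges in $\R^X$ is Cauchy in $L_1(\mu)$, and $F$ is totally bounded in $L_1(\mu)$.
\end{lem}

\begin{proof}
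The family $F'=\{|f-g|:f,g\in F\}$ is Rosenthal, since its closure consists of the functions $|u-v|$ with $u,v$ in the closure of $F$. Put $u_i=|f_i-g_i|$. If the assertion fails, pass to a subnet with $\int u_i\,d\mu\ge\eps>0$ which converges weakly in $L_2(\mu)$ to some $u$. Then $\{u\ge\eps\}$ contains a compact set $K$ of positive measure. Let $A$ be the support of $\mu|_K$.

If $O\subset A$ is nonempty and relatively open, then
\[
\lim_i\int_O u_i\,d\mu=\int_O u\,d\mu\ge\eps\mu(O)>0 .
\]
So eventually $u_i>\eps/2$ somewhere on $O$. At any fixed point of $O$, eventually $u_i<\eps/4$. Thus $F'$ splits $A$, contrary to Lemma \ref{l:split}.

For the last sentence apply this to the double net $f_i-f_j$, and note that every net in $F$ has a subnet converging in $\R^X$.
\end{proof}

\begin{lem}\label{l:co}
If $F$ is a Rosenthal family, then every sequence in $W=\co(F\cup-F)$ has a subsequence which is weakly Cauchy in $C(X)$.
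\end{lem}

\begin{proof}
By Fact \ref{f:Ro} and dominated convergence it suffices to exclude an independent sequence $(w_k)$ in $W$. Given one, choose a point in each cell of level $m$, and let $\mu_m$ be the uniform probability measure on these $2^m$ points. Then
\[
\int|w_k-w_l|\,d\mu_m\ge(d-c)/2\qquad(k<l\le m).
\]
A weak$^*$ cluster point $\mu$ of $(\mu_m)$ satisfies this inequality for all $k<l$. But $W$ is totally bounded in $L_1(\mu)$, being the convex hull of a totally bounded set (Lemma \ref{l:meas}).
\end{proof}

\section{Banach representations of right topological semigroups}\label{s:rep}

\begin{thm}[{\cite[Theorem 8.5]{GM13}}]\label{t:rep}
Let $P$ be a tame semigroup. There are a Banach space $V$ and a $\Lambda(P)$-admissible embedding $\alpha:P\to\E(V)$ such that:
\begin{enumerate}
\item $V$ is Rosenthal;
\item if $P$ is an HNS-semigroup, then $V$ is Asplund;
\item if $P$ is semitopological, then $V$ is reflexive, so that $\E(V)$ is $\Theta(V^*)$ with the weak operator topology.
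\end{enumerate}
\end{thm}

\begin{proof}
Write $S=\Lambda(P)$.

\step{1}{The space.}
Let $I$ be the unit ball of $C(P)$ with the discrete topology, and let $X=(I\times P)\cup\{\infty\}$ be the one-point compactification. Let $P$ act on $X$ by $p(\varphi,x)=(\varphi,px)$ and $p\infty=\infty$. The orbit maps $P\to X$ are continuous, and each $s\in S$ acts continuously. Every nonempty subset of $X$ other than $\{\infty\}$ meets one of the open copies $\{\varphi\}\times P$. So tameness gives
\begin{equation}\label{e:frag}
v\circ p\ \text{ is fragmented for all }v\in C(X),\ p\in P .
\end{equation}
For $\varphi\in I$ let $\hat\varphi\in C(X)$ equal $\varphi$ on $\{\varphi\}\times P$ and $0$ elsewhere. Put
\[
F=\{\hat\varphi\circ s:\varphi\in I,\ s\in S\},\qquad W=\co(F\cup-F).
\]
Along a net in $F$ with a nonzero pointwise limit, $\varphi$ is eventually constant. Hence the pointwise closure of $F$ is $\{\hat\varphi\circ p:\varphi\in I,\ p\in P\}$, and $F$ is a Rosenthal family by \eqref{e:frag}.

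Following \cite{DFJP}, let $B$ be the unit ball of $C(X)$ and let $\|\cdot\|_n$, $n\ge1$, be the gauge of $2^nW+2^{-n}B$. This is an equivalent norm on $C(X)$. Define
\[
\|v\|_V=\Big(\sum_{n\ge1}\|v\|_n^2\Big)^{1/2},\qquad V=\{v\in C(X):\|v\|_V<\infty\}.
\]
Thus $V$ is the diagonal in the $l_2$-sum of the spaces $(C(X),\|\cdot\|_n)$, and is a Banach space. It has three properties.
\begin{itemize}
\item[(a)] $F\subset B_V\subset2^nW+2^{-n}B$ for all $n$. Indeed, $\|f\|_n\le2^{-n}$ for $f\in F$, and $\|v\|_n<1$ for $v\in B_V$.
\item[(b)] For $s\in S$ the operator $T_sv=v\circ s$ belongs to $\Theta(V)$, because composition with $s$ maps $W$ into $W$ and $B$ into $B$. Also $T_{st}^*=T_s^*T_t^*$.
\item[(c)] The functionals $\mu|_V$, $\mu\in C(X)^*$, are norm dense in $V^*$. Indeed, each $\psi\in V^*$ extends to the $l_2$-sum, and is therefore the sum of a norm convergent series $\sum_n\mu_n|_V$.
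\end{itemize}

\step{2}{The embedding.}
Fix $p\in P$ and $v\in V$. The pointwise closure of $\{v\circ s\}_{s\in S}$ is $\{v\circ q\}_{q\in P}$, so this is a Rosenthal family by \eqref{e:frag}. As $s\to p$ within $S$, we have $v\circ s\to v\circ p$ pointwise. By Lemma \ref{l:meas}, $\mu(v\circ s)$ converges for every $\mu\in C(X)^*$. By (b) and (c), $\langle v,T_s^*\psi\rangle$ converges for every $\psi\in V^*$. Therefore
\[
\alpha(p):=\lim_{S\ni s\to p}T_s^*
\]
exists in the compact space $\E(V)$. By the usual principle of extension by continuity into a regular space, $\alpha$ is continuous and $\alpha(s)=T_s^*\in\Lambda(\E(V))$ for $s\in S$.

In the identity $\alpha(st)=\alpha(s)\alpha(t)$ let first $t\to q$ and then $s\to p$. This gives $\alpha(pq)=\alpha(p)\alpha(q)$. Finally,
\[
\langle\hat\varphi,\alpha(p)\delta_{(\varphi,e)}\rangle=\lim_{s\to p}\varphi(s)=\varphi(p)\qquad(\varphi\in I),
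\]
so $\alpha$ is injective.

\step{3}{The Rosenthal property.}
Let $(v_k)$ be a sequence in $B_V$. By (a) there are $w_{k,n}\in W$ with
\begin{equation}\label{e:approx}
\|v_k-2^nw_{k,n}\|_\infty\le2^{-n}.
\end{equation}
By Lemma \ref{l:co} and diagonalization, pass to a subsequence such that $(w_{k,n})_k$ is weakly Cauchy in $C(X)$ for every $n$. Then $(v_k)$ is weakly Cauchy in $C(X)$ by \eqref{e:approx}, and hence in $V$ by (c). The unit vector basis of $l_1$ has no weakly Cauchy subsequence, so (1) holds.

\step{4}{The HNS case.}
Now $F$ is a fragmented family on $X$, because on the copy $\{\varphi\}\times P$ each of its members is $0$ or some $\varphi\circ\lambda_s$. For a nonempty countable $A\subset F$ consider the seminorm $|\mu|_A=\sup_{f\in A}|\mu(f)|$ on $C(X)^*$ and the pseudometric $\rho(x,y)=|\delta_x-\delta_y|_A$ on $X$.

First, $(X,\rho)$ is separable. Otherwise the image of the evaluation map $\pi:X\to\R^A$ contains an uncountable set $D$ which is $\eps$-separated in the supremum norm, for some $\eps>0$. The product topology is second countable, so after deleting countably many points we may assume that $D$ has no isolated points in this topology. Apply Lemma \ref{l:irr} to $\pi:\pi^{-1}(\overline D)\to\overline D$. The image of each nonempty relatively open $O\subset Z$ contains two points of $D$. So $O$ has $\rho$-diameter at least $\eps$, which is impossible since $F$ is fragmented.

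Next, $(C(X)^*,|\cdot|_A)$ is separable. Let $(x_k)$ be $\rho$-dense and $\eps>0$. Closed $\rho$-balls are closed in $X$, so there is a Borel partition $(X_k)$ of $X$ with $\rho(\cdot,x_k)\le\eps$ on $X_k$. Then
\[
\Big|\mu-\sum_k\mu(X_k)\delta_{x_k}\Big|_A\le\eps\|\mu\| .
\]
Hence the finite rational combinations of the $\delta_{x_k}$ are dense.

Let $V_0\subset V$ be a separable subspace. Applying (a) to a countable dense subset of $B_{V_0}$, we find a countable $A\subset F$ such that
\[
\big\|\mu|_{V_0}\big\|\le2^n|\mu|_A+2^{-n}\|\mu\|\qquad(\mu\in C(X)^*,\ n\ge1).
\]
So the unit ball of $C(X)^*$ restricts to a norm separable subset of $V_0^*$. The span of this subset is dense by (c) and the Hahn--Banach theorem. This proves (2).

\step{5}{The semitopological case.}
Here $S=P$, so $F$ is pointwise compact. By Lemma \ref{l:meas} it is weakly compact in $C(X)$, and by Krein's theorem so is the closed convex hull $\overline W$ of $F\cup-F$. By the Eberlein--\v Smulian theorem we can arrange in Step 3 that each $(w_{k,n})_k$ converges weakly to some $w_n\in C(X)$. By \eqref{e:approx}, the pointwise limit $v$ of $(v_k)$ is the uniform limit of $(2^nw_n)$. Thus $v\in C(X)$ and $v_k\to v$ weakly in $C(X)$. The norms $\|\cdot\|_n$ are weakly lower semicontinuous, so $v\in B_V$. By (c), $v_k\to v$ weakly in $V$. Hence $B_V$ is weakly sequentially compact and $V$ is reflexive.
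\end{proof}

\section{Compact right topological groups}\label{s:gr}

Of the preceding results, this section uses only Lemma \ref{l:split}.

\subsection{The generalized Ellis theorem}

In a right topological group $P$ the right translations are homeomorphisms. So for open $O,U\subset P$ the set
\[
[O,U]:=\{p\in P:pO\cap U\ne\emptyset\}=\bigcup_{x\in O}Ux^{-1}
\]
is open.

\begin{lem}\label{l:key}
Let $P$ be a compact admissible right topological group which is not a topological group. Then there is $z\ne e$ such that
\[
[O,U]\subset\overline{[O,Uz]}\qquad\text{for all open }O,U\subset P .
\]
\end{lem}

\begin{proof}
If the multiplication were continuous, the inversion would have a closed graph and would be continuous too. So there are nets $p_i\to a$ and $x_i\to x$ with $p_ix_i\to b\ne ax$. Multiplying on the right by $x^{-1}$, we may assume that $x=e$. Put $z=a^{-1}b$.

Let $N\subset[O,U]$ be nonempty and open. By density choose $g,s,h\in\Lambda(P)$, in this order, with
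\[
g\in N,\qquad s\in O\cap g^{-1}U,\qquad h\in(Ns\cap U)a^{-1}.
\]
All three sets are open. The second is nonempty because $g\in[O,U]$, and the third because $gs\in Ns\cap U$. Now
\[
hp_is^{-1}\to has^{-1}\in N,\qquad sx_i\to s\in O,\qquad
(hp_is^{-1})(sx_i)=hp_ix_i\to haz\in Uz .
\]
Hence $hp_is^{-1}\in N\cap[O,Uz]$ for large $i$.
\end{proof}

\begin{thm}[{\cite[Theorem 8.7]{GM13}}]\label{t:ellis}
If a tame semigroup $P$ is a group, then it is a topological group.
\end{thm}

\begin{proof}
Suppose not, and take $z$ from Lemma \ref{l:key}. Choose $f\in C(P)$ with $f(e)<0$ and $f(z)>1$. Then $U=\{x:f(x)<0,\ f(xz)>1\}$ is an open neighborhood of $e$.

Let $O_1,\dots,O_m\subset U$ be nonempty and open. The open set $N=\bigcap_j[O_j,U]$ contains $e$, and each $N\cap[O_j,Uz]$ is open and dense in $N$. So some $g\in\Lambda(P)$ lies in all these sets. On every $O_j$ the function $f\circ\lambda_g$ then takes a value below $0$ and a value above $1$.

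Thus $\{f\circ\lambda_g\}_{g\in\Lambda(P)}$ splits $U$. But its pointwise closure is $\{f\circ\lambda_p\}_{p\in P}$, so it is a Rosenthal family. This contradicts Lemma \ref{l:split}.
\end{proof}

\subsection{Distal affine systems}

The enveloping semigroup $E(X)$ of a group of homeomorphisms of a compact space $X$ is its closure in $X^X$.

\begin{f}[Ellis \cite{El}]\label{f:El}
A system $X$ is distal if and only if $E(X)$ is a group. Every nonempty closed subsemigroup of a compact right topological semigroup contains an idempotent, whether or not it contains $e$.
\end{f}

The next result is a form of Glasner's theorem \cite{Gl} which needs no metrizability.

\begin{thm}\label{t:aff}
Let $G$ be a group of affine homeomorphisms of a compact convex set $Q$ in a locally convex space. If $P=E(Q)$ is a group, then it is a topological group.
\end{thm}

\begin{proof}
Suppose not, and take $z$ from Lemma \ref{l:key}. By iteration, $[O,U]\subset\overline{[O,Uz^j]}$ for all $j\ge0$. Choose $q\in Q$ and a continuous affine function $f$ on $Q$ with $f(q)-f(zq)>1$.

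We construct elements $g_k\in G$ and a tree of nonempty open subsets of $P$, whose root (level $0$) is $\{y:f(yq)-f(yzq)>1\}$. At stage $k\ge1$ let $\Phi_k$ be the finite set of functions $f\circ w$, where $w$ is a product of at most $k$ factors from $\{e,g_1,\dots,g_{k-1}\}$. In each node $O$ of level $k-1$ choose a point $u_O$ and an open neighborhood $U_O\subset O$ of $u_O$ on which all the functions
\[
y\mapsto\varphi(yz^jq)\qquad(\varphi\in\Phi_k,\ 0\le j\le k)
\]
oscillate by less than $1/k$. The finitely many open sets $[O,U_Oz^j]$, $0\le j<k$, have dense traces on the neighborhood $\bigcap_O[O,U_O]$ of $e$. So they contain a common $g_k\in G$. Give $O$ the $k$ children $O\cap g_k^{-1}U_Oz^j$, $0\le j<k$.

Pick one point $y$ in each node of level $m$. Let $r_m$ and $r_m'$ be the arithmetic means of the corresponding points $yq$ and $yzq$. Then $f(r_m)-f(r_m')>1$. Let $k\le m$ and $\varphi\in\Phi_k$. If $y$ was picked at or below the $j$-th child of a node $O$ of level $k-1$, then $\varphi(g_kyq)-\varphi(g_kyzq)$ is within $2/k$ of $\varphi(u_Oz^jq)-\varphi(u_Oz^{j+1}q)$. The average over $j$ telescopes, and we get
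\[
|\varphi(g_kr_m)-\varphi(g_kr_m')|\le(2+2\|f\|_\infty)/k .
\]

Let $(r,r')$ be a cluster point of $(r_m,r_m')$, and let $a\in P$ be a cluster point of $(g_k)$. Then $f(war)=f(war')$ for all $w$ in the monoid generated by the $g_k$, and hence for all $w$ in its closure $H$. Since the generators lie in $\Lambda(P)$, $H$ is a semigroup, and it contains $a$. The closed subsemigroup $Ha$ of the group $P$ contains an idempotent, which must be $e$. Therefore $f(r)=f(r')$, whereas $f(r)-f(r')\ge1$.
\end{proof}

\begin{cor}[{see \cite[Proposition 5.4]{GM13}}]
Let $X$ be a minimal distal subsystem of a compact affine $G$-system $Q$. Suppose that the restriction map $E(Q)\to E(X)$ is injective, as it is for an $E$-compatible compactification. Then $X$ is equicontinuous.
\end{cor}

\begin{proof}
By Fact \ref{f:El} and Theorem \ref{t:aff}, $E(X)\cong E(Q)$ is a compact topological group. By minimality, an orbit map identifies $X$ with one of its coset spaces.
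\end{proof}

\section{The enveloping semigroup of a separable Banach space}\label{s:E}

A \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of Baire class 1 functions on a Polish space. We use Baire's theorem in the following form.

\begin{f}[see \cite{OR}]\label{f:Ba}
If a bounded real function $u$ on a compact metrizable space is not of Baire class 1, then there are a nonempty closed set $A$ and $c<d$ such that $A\cap\{u<c\}$ and $A\cap\{u>d\}$ are both dense in $A$.
\end{f}

\begin{thm}[{\cite[Theorems 6.11 and 6.22]{GM13}; for (1) see also \cite{GMU}}]
Let $V$ be a Banach space.
\begin{enumerate}
\item $\E(V)$ is metrizable if and only if $V$ is separable and Asplund.
\item Let $V$ be separable. If $V$ is Rosenthal, then $\E(V)$ is a Rosenthal compactum. Otherwise $\E(V)$ contains a copy of $\beta\N$ and is not a Rosenthal compactum.
\end{enumerate}
\end{thm}

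\begin{proof}
We may assume that $V\ne0$. Fix $\psi_0\in V^*$ of norm $1$, and send $\xi\in B_{V^{**}}$ to the operator $\psi\mapsto\xi(\psi)\psi_0$. This is a continuous injection into $\Theta(V^*)$. It takes $B_V$ to adjoint operators, so by Goldstine's theorem its range lies in $\E(V)$. If $V$ is separable and $(v_k)$ is dense in $B_V$, then $p\mapsto(v_k\circ p)_k$ is also a continuous injection. Thus
\[
B_{V^{**}}\hookrightarrow\E(V),\qquad\text{and}\qquad
\E(V)\hookrightarrow(B_{V^{**}})^{\N}\ \text{ for separable }V .
\]

(1) The ball $B_{V^{**}}$ is metrizable exactly when $V^*$ is separable, that is, when $V$ is separable and Asplund. Now use the two embeddings.

(2) Let $V$ be Rosenthal. We recall why each $\xi\in B_{V^{**}}$ is of Baire class 1 on $B_{V^*}$, a result of Odell and Rosenthal \cite{OR}. If it is not, then by Goldstine's theorem $B_V$ splits the set $A$ of Fact \ref{f:Ba}. By Lemma \ref{l:split}, $B_V$ contains a sequence $(u_k)$ independent on $B_{V^*}$. Evaluating at points of two opposite cells gives $\|\sum t_ku_k\|\ge\frac{d-c}2\sum|t_k|$, a contradiction. So the second embedding realizes $\E(V)$ as a pointwise compact set of Baire class 1 functions on $\N\times B_{V^*}$.

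If $V$ is not Rosenthal, let $(u_k)\subset B_V$ be equivalent to the basis of $l_1$. By the Hahn--Banach theorem every sequence of zeros and ones has the form $(\psi(u_k))$ with $\psi\in V^*$. Hence $k\mapsto u_k$ extends to an embedding of $\beta\N$ into $B_{V^{**}}$, and so into $\E(V)$. Finally, $\beta\N$ has $2^{2^{\aleph_0}}$ points, while a Polish space carries at most $2^{\aleph_0}$ functions of Baire class 1.
\end{proof}

\end{document}
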